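# Universal sentences, single equations and Diophantine sets in Thompson's groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardakov and Tolstykh proved that the elementary theory of Thompson's group $F$ is hereditarily undecidable. We prove this for universal sentences in two variables without constants. We also show that solvability of one equation in one unknown is undecidable in $F$, and that the Diophantine problem is undecidable in every finitely generated group containing $F$, including $V$. These results answer two questions of Elliott and Levine. Finally, in each of $F$, $T$ and $V$, the Diophantine sets are exactly the recursively enumerable sets.

## 1. Known and new results

The following results were known for Thompson's groups $F\le T\le V$.

- Bardakov and Tolstykh [BT] interpreted arithmetic in $F$ with parameters. They deduced that the elementary theory of $F$ is hereditarily undecidable.
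- Altınel and Muranov [AM] removed the parameters for $F$, and extended the undecidability to $T$, $V$ and related groups. They asked whether $F$ is definable in $V$ (Question 1).
- Lasserre [L] proved that $F$ and $T$ are bi-interpretable with the ring $\mathbb Z$. Koberda and de la Nuez González [KN] obtained results of this kind for locally approximating groups of homeomorphisms of manifolds.
- Elliott and Levine [EL] proved that the *Diophantine problem*, the solvability of finite systems of equations with coefficients, is undecidable in $F$ and $T$. They asked about $V$ (Question 4.1) and about single equations in $F$ (Question 4.3).

The systems in [EL] use coefficients and many unknowns, and their correctness depends on the centralizers of the ambient group. Our results remove these restrictions.

A *quasi-identity* is a sentence $\forall\bar X\,(r_1=\dots=r_m=1\rightarrow r=1)$, where $r$ and the $r_i$ are group words without coefficients. We write r.e. for recursively enumerable.

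**Theorem A.** *No decidable set of two-variable quasi-identities contains all those true in every group and none of those false in $F$. Hence the two-variable universal theory of any class of groups is undecidable as soon as one member of the class contains $F$.*

This implies the hereditary undecidability proved in [BT]. Indeed, if $\mathcal S$ were a decidable subtheory of $\mathrm{Th}(F)$ and $\gamma$ is the conjunction of the group axioms, then the quasi-identities $\theta$ with $(\gamma\to\theta)\in\mathcal S$ would contradict Theorem A. The number two is optimal: a universal sentence in one variable is decided in $F$ by testing the identity and one nontrivial element.

**Theorem B.**

1. *For every r.e. set $A\subseteq\mathbb N$ there are a word $E(X,Y)$ with coefficients in $F$ and an element $c\in F$ such that $E(X,c^n)=1$ has a solution $X\in F$ if and only if $n\in A$. Thus solvability of one equation in one unknown is undecidable in $F$.*
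2. *Let $\Gamma$ be any group containing $F$. Solvability in $\Gamma$ of finite systems in one unknown with coefficients in $F$ is undecidable. In particular, the Diophantine problem in $V$ is undecidable.*

A subset of $G^d$ is *Diophantine* if it is a projection of the solution set of a finite system of equations with coefficients in $G$. For finitely generated $G$, it is *r.e.* if the set of tuples of words representing its members is r.e. The next result is the analogue of the Davis–Putnam–Robinson–Matiyasevich theorem.

**Theorem C.** *Let $G\in\{F,T,V\}$. A subset of $G^d$ is Diophantine if and only if it is r.e.*

In particular $F$ is Diophantine in $V$, which answers the question of Altınel and Muranov. It also follows that $V$ is bi-interpretable with $\mathbb Z$ (Corollary 5).

**Theorem D.** *Let $G\in\{F,T,V\}$. No decidable set of finite presentations contains all those of groups retracting onto $G$ and none of those of $G/G'$. In particular, for any group $\Lambda$ containing $T$, it is undecidable whether a finitely presented group has a nontrivial homomorphism to $\Lambda$.*

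**Method and credit.** We simulate a counter machine by iterating a word map, and record the whole orbit on a sequence of intervals shrinking to a point. Finitely many equations force this record to be correct in any overgroup. Hilbert's tenth problem is not used.

Several ingredients have earlier sources. Computing Boolean functions with commutators in a simple group goes back to Maurer and Rhodes [MR] and Barrington [Ba]. Slobodskoi [S] used counter machines to prove that the universal theory of finite groups is undecidable. McKenzie and Thompson [MT] first used Thompson's groups to construct unsolvable word problems. Theorem D is an analogue of the theorem of Bridson and Wilton [BW] on finite quotients.

## 2. Preliminaries

Maps act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}h^{-1}gh$. An *interval* means $[\alpha,\beta)$ with $\alpha<\beta$ dyadic rationals. It is *inner* if $0<\alpha<\beta<1$. A *dyadic map* between intervals is an increasing piecewise linear homeomorphism with finitely many breakpoints, all dyadic, and slopes powers of $2$.

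The group $V$ consists of the bijections of $[0,1)$ that are affine dyadic maps on the pieces of a finite partition into intervals. Its continuous elements form $F$, and those continuous on $\mathbb R/\mathbb Z$ form $T$. For $G\in\{F,T,V\}$ and an interval $J$, let $G_J$ be the subgroup fixing every point outside $J$. Put

$$
sx_0=\begin{cases}2s,&0\le s\le 1/4,\\ s+1/4,&1/4\le s\le 1/2,\\ (s+1)/2,&1/2\le s<1.\end{cases}
$$

A *copy of $x_0$ on $J$* is the conjugate of $x_0$ by a dyadic map $[0,1)\to J$, extended by the identity. It moves every interior point of $J$ to the right. Its slopes at the left and right ends of $J$ are $2$ and $1/2$. Let $x_1$ be the affine copy of $x_0$ on $[1/2,1)$.

We use the following standard facts; see [CFP].

- The groups $F,T,V$ are finitely presented and have trivial centre and solvable word problem. The groups $T$ and $V$ are simple.
- The group $F=\langle x_0,x_1\rangle$ is torsion-free, and its proper quotients are abelian. Its derived subgroup $F'$ is simple and consists of the elements trivial near $0$ and $1$. The slopes at $0$ and $1$ identify $F/F'$ with $\mathbb Z^2$.
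- Any two intervals are related by a dyadic map. Hence $F_J\cong F$ and $V_J\cong V$, and every dyadic map between inner intervals extends to an element of $F$. Also $T_J=F_J$ for $J\ne[0,1)$.

Since $G_J$ is finitely generated, "$X$ centralizes $G_J$" is a finite system of equations.

For dyadic $p\in(0,1)$, fix copies $a_p$ and $b_p$ of $x_0$ on $[0,p)$ and $[p,1)$, and put
$$P_p(X)=[a_p^X,b_p].$$
Part (b) below is known [BT, AM], and a commutator test for order similar to (c) appears in [EL].

**Lemma 1.** *Let $G\in\{F,T,V\}$ and let $J\subseteq[0,1)$ be an interval.*

*(a) An element of $V$ centralizes $G_J$ if and only if it fixes $J$ pointwise. Consequently $G_J$ is Diophantine in $G$.*

*(b) If $b$ is a copy of $x_0$ on $J$, its centralizer in $G_J$ is $\langle b\rangle$. Consequently $\langle b\rangle$ is Diophantine in $G$.*

*(c) Let $v\in F$. If $pv\le p$, then $P_p(v)=1$. If $pv>p$, then $P_p(v)$ is not a square in $F$, and in particular is nontrivial.*

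*Proof.* (a) An element centralizing $G_J$ preserves the support of a copy of $x_0$ on each subinterval of $J$. It therefore fixes each interior point of $J$, and it fixes the left endpoint by right continuity. The converse holds because permutations with disjoint supports commute. To define $G_J$ by equations, apply this to the at most two intervals forming the complement of $J$.

(b) We may assume $J=[0,1)$ and $b=x_0$. If $g\in V$ commutes with $x_0$, it fixes the unique fixed point $0$ of $x_0$. So some $gx_0^{-m}$ is trivial near $0$. Its fixed set is $x_0$-invariant, and hence is all of $[0,1)$.

(c) The element $a=a_p^v$ has support $(0,pv)$. If $pv\le p$, this is disjoint from the support of $b_p$. If $pv>p$, then $pa>p$, and $P_p(v)=(b_p^{-1})^a\,b_p$ agrees with $b_p$ on $[0,pa]$. So it fixes $p$ with right slope $2$. But if $f\in F$ and $f^2$ fixes $p$, then $f$ fixes $p$, and the right slope of $f^2$ at $p$ is a power of $4$. ∎

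## 3. Word maps simulate machines

In Sections 3 and 4, $H$ is $F$ or $V$. A *word map* $W=(w_1,\dots,w_k)\colon H^k\to H^k$ is given by $k$ words without coefficients. A tuple $\mathbf u\in H^k$ is *mortal* if $W^i(\mathbf u)=(1,\dots,1)$ for some $i$, and hence for all larger $i$.

Let $K=[1/4,3/4)$. Choose a dyadic map $[0,1)\to[1/8,7/8)$ that is the identity on $K$. Conjugation by it, followed by extension by the identity, gives an injective endomorphism $\varphi$ of $H$ with

$$\varphi(H)\le H',\qquad \varphi(h)=h\quad(h\in H_K).\tag{1}$$

Let $\tau$ be a copy of $x_0$ on $K$. For a dyadic interior point $p$ of $K$, the intervals $[p,p\tau)\tau^m$, $m\in\mathbb Z$, are pairwise disjoint. Choose noncommuting $\mu,\nu\in F_{[p,p\tau)}$ and put $z=[\mu,\nu]$. Then

$$[\mu^{\tau^m},\nu]=\begin{cases}z,&m=0,\\1,&m\ne0.\end{cases}\tag{2}$$

A *machine* has finitely many *cells*, each holding an element of $H_K$, and finitely many *states*, one of them initial. Each state carries one instruction, of one of three kinds:

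- multiply a specified cell on the right by a specified element of $H_K$, and go to a specified state;
- test whether a specified cell holds $1$, and go to one of two specified states accordingly;
- stop.

Some cells are *counters*. They initially hold powers of $\tau$ and are multiplied only by $\tau^{\pm1}$. Only counters may be tested. Reading $\tau^m$ as $m$, these machines include the usual counter machines, which compute all partial recursive functions [Mi, Chapter 11].

Fix a generating tuple $\mathbf g=(g_1,\dots,g_r)$ of $H$. The *record at time $i$* of a run is the tuple consisting of:

- the tuple $\varphi^i(\mathbf g)$;
- a *flag* $f_q$ for each state $q$, equal to $z$ for the current state and to $1$ for the others;
- the current contents of the cells.

**Lemma 2.** *For every machine there is a word map $W$ with the following property. If $\mathbf u$ is the record at time $0$ of a run, then $W^i(\mathbf u)$ is the record at time $i$ for as long as the run lasts. Moreover, $\mathbf u$ is mortal if and only if the run stops with $1$ in every cell. After a stop, all flags in subsequent iterates equal $1$.*

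*Proof.* The group $H'$ is simple and $1\ne z\in H'$, so each $h\in H'$ is a product of conjugates of $z^{\pm1}$. Write the conjugators in terms of $\mathbf g$. This gives a word $\sigma_h(\mathbf y,f)$ without coefficients such that $\sigma_h(\mathbf g,z)=h$ and $\sigma_h(\mathbf y,1)=1$ identically. Since $\varphi(z)=z$,

$$\sigma_h(\varphi^i(\mathbf g),z)=\varphi^i(h).\tag{3}$$

For $h\in H_K$, the right side is $h$. Define
$$\zeta(\mathbf y,f,c)=[\sigma_\mu(\mathbf y,f)^c,\ \sigma_\nu(\mathbf y,f)].$$
This is $1$ whenever $f=1$. By (2) and (3), $\zeta(\varphi^i(\mathbf g),z,\tau^m)$ equals $z$ for $m=0$ and $1$ otherwise.

Assign a word, its *signal*, to each transition of the machine. The transition from a multiplication state $q$ has signal $f_q$. If $q$ tests the counter $c$, the transition for $c=1$ has signal $\zeta(\mathbf y,f_q,c)$, and the other transition has signal $f_q\,\zeta(\mathbf y,f_q,c)^{-1}$. On a record, the transition about to be taken has signal $z$, and all others have signal $1$.

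Define $W$ by the simultaneous substitutions
$$
\begin{aligned}
y_l&\mapsto\sigma_{\varphi(g_l)}\Big(\mathbf y,\prod_q f_q\Big),\\
f_q&\mapsto\text{the product of the signals of the transitions into }q,\\
c&\mapsto c\prod_q\sigma_{h_q}(\mathbf y,f_q).
\end{aligned}
$$
The last product runs over the states $q$ that multiply the cell $c$, and $h_q$ is the multiplier. Products are taken in any fixed order. The first line makes sense by (1).

On a record, $\prod_q f_q=z$. So (3) shows that $W$ replaces $\varphi^i(\mathbf g)$ by $\varphi^{i+1}(\mathbf g)$ and performs one step of the machine. If the run never stops, some flag is always $z$, and $\mathbf u$ is not mortal.

In a stop state, $W$ sets all flags to $1$ and leaves the cells unchanged. Whenever all flags are $1$, it sets every $y_l$ to $1$ and leaves the flags and cells unchanged. So for a run that stops, $\mathbf u$ is mortal exactly when the final contents of the cells are trivial. ∎

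The purpose of $\varphi$ is to allow the generators themselves to be erased at the end. For $H=F$, the words $\sigma_h$ exist only for $h\in F'$.

## 4. Equations that record an orbit

Let $U=[1/4,1/2)$ and $I=[1/4,3/8)$. Choose $t\in F$ with $st=s/2+1/4$ for $s\in U$. The intervals $I_i=It^i$, $i\ge0$, partition $U$ and converge to $1/2$.

Fix a dyadic map $[0,1)\to I$, and let $h\mapsto\hat h$ be the induced isomorphism $H\to H_I$. For a word map $W$ and $\mathbf u\in H^k$, let $\Omega_W(\mathbf u)$ be the following finite system in $\mathbf X=(X_1,\dots,X_k)$, where $1\le j\le k$:

$$X_j\hat u_j^{-1}\ \text{ centralizes }H_I,\tag{4}$$

$$tX_jt^{-1}\,w_j(\mathbf X)^{-1}\ \text{ centralizes }H_U.\tag{5}$$

Write $u_j(i)$ for the $j$th coordinate of $W^i(\mathbf u)$.

Let $\Gamma$ be any group containing $H$. Since $H_{I_i}$ has trivial centre, $\Gamma$ contains the direct product
$$D_i=H_{I_i}\times C_\Gamma(H_{I_i}).$$
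Let $\pi_i\colon D_i\to H$ be the homomorphism that kills the second factor and sends $\hat h^{t^i}$ to $h$. Then

$$D_i^t=D_{i+1},\qquad \pi_{i+1}(\gamma^t)=\pi_i(\gamma),\qquad C_\Gamma(H_U)\le\ker\pi_i.\tag{6}$$

**Lemma 3.**

*(a) If $\mathbf X\in\Gamma^k$ solves $\Omega_W(\mathbf u)$, then $X_j\in D_i$ and $\pi_i(X_j)=u_j(i)$ for all $j$ and all $i\ge0$.*

*(b) If $\mathbf u$ is mortal, the elements $X_j^0=\prod_{i\ge0}\widehat{u_j(i)}^{\,t^i}\in H_U$ form a solution. So does any tuple in $V^k$ agreeing with them on $U$.*

*(c) If $\Omega_W(\mathbf u)$ has a solution in $V^k$, then $\mathbf u$ is mortal.*

*Proof.* (a) The case $i=0$ is (4). Assume the statement for $i$. Then $w_j(\mathbf X)\in D_i$, and its image under $\pi_i$ is $u_j(i+1)$. By (5) and (6), the same holds for $tX_jt^{-1}$. Conjugating by $t$ gives the statement for $i+1$.

(b) The products are finite by mortality. Suppose each $X_j$ agrees with $X_j^0$ on $U$. Then $X_j$ agrees with $\hat u_j$ on $I$. On $I_i$, both $tX_jt^{-1}$ and $w_j(\mathbf X)$ agree with $\widehat{u_j(i+1)}^{\,t^i}$. Now (4) and (5) follow from Lemma 1(a).

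(c) By (a) and Lemma 1(a), $X_j$ maps each $I_i$ onto itself and acts there as $\widehat{u_j(i)}^{\,t^i}$. It is affine on a left neighbourhood of $1/2$, and this neighbourhood contains $I_i$ for all large $i$. An increasing affine bijection of $I_i$ is the identity. Thus $u_j(i)=1$ for all large $i$. ∎

We now pack the unknowns into one. Put $L=[1/2,3/4)$.

**Proposition 4.** *Let $A,B\subseteq\mathbb N$ be disjoint r.e. sets. There are $c\in F$, words $v_1(X,Y),\dots,v_m(X,Y)$ with coefficients in $F$, and inner intervals $J_1,\dots,J_m$ such that the systems*
$$\Sigma_n(X):\qquad v_l(X,c^n)\text{ centralizes }F_{J_l}\quad(1\le l\le m)$$
*have the following properties.*

*(i) If $n\in A$, there is a solution $X\in F_L$ such that every element of $F$ agreeing with $X$ on $L$ is also a solution.*

*(ii) If $n\notin A$, there is no solution in $F$.*

*(iii) If $n\in B$, there is no solution in any group containing $F$.*

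*Proof.* Take $H=F$. The function equal to $0$ on $A$, equal to $1$ on $B$, and undefined elsewhere is partial recursive. So there is a counter machine which, started with $n$ in its first counter and $0$ in the others, behaves as follows. If $n\in A$, it clears its counters and stops. If $n\notin A$, it never stops. It visits a distinguished state $q_*$ if and only if $n\in B$.

Let $W$ be given by Lemma 2, let $\mathbf u_n$ be the initial record, and let $j_*$ be the coordinate of the flag of $q_*$. Add to $\Omega_W(\mathbf u_n)$ the condition

$$X_{j_*}\ \text{ centralizes }F_U.\tag{7}$$

Choose $e_1,\dots,e_k\in F$ such that the intervals $Ue_j$ are pairwise disjoint and lie in $L$. Substitute $e_jXe_j^{-1}$ for $X_j$ throughout, and call the result $\Sigma_n$. Only the first counter of $\mathbf u_n$ depends on $n$. So $\Sigma_n$ has the required form, with $c=\hat\tau$ and $J_l\in\{I,U\}$.

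If $n\in A$, then $\mathbf u_n$ is mortal. The solution in Lemma 3(b) has $X_{j_*}^0=1$, since $q_*$ is never visited. Put $X=\prod_j(X_j^0)^{e_j}\in F_L$. If $\tilde X\in F$ agrees with $X$ on $L$, then $e_j\tilde Xe_j^{-1}$ agrees with $X_j^0$ on $U$. This proves (i).

Part (ii) follows from Lemmas 2 and 3(c).

If $n\in B$, Lemma 3(a) shows that a solution in an overgroup would have $\pi_i(X_{j_*})=z\ne1$ for some $i$. This contradicts (6) and (7), proving (iii). ∎

We regard $\Sigma_n$ as the list of equations $[v_l(X,c^n),f_{l,\epsilon}]=1$, where $f_{l,0},f_{l,1}$ generate $F_{J_l}$. This list is computable from $n$.

Recall that there are *recursively inseparable* disjoint r.e. sets $A,B$. This means that no decidable set contains $A$ and is disjoint from $B$.

## 5. The undecidability theorems

### Proof of Theorem B

For part 2, take $A,B$ recursively inseparable. The set of $n$ for which $\Sigma_n$ is solvable in $\Gamma$ contains $A$ and misses $B$. It is therefore undecidable.

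For part 1, apply Proposition 4 with $B=\varnothing$. We construct one equation with the same solutions in $F$ as $\Sigma_n$.

Choose $d_{l,\epsilon}\in F$ such that the $2m$ intervals $J_ld_{l,\epsilon}$ are pairwise disjoint, and put
$$E_0=\prod_{l,\epsilon}[v_l,f_{l,\epsilon}]^{d_{l,\epsilon}}.$$
Let $Q_1,\dots,Q_{4m}$ be the words $P_p(v_l)$ and $P_p(v_l^{-1})$, where $1\le l\le m$ and $p$ is an endpoint of $J_l$.

By Lemma 1(c), all the $Q_i$ take the value $1$ exactly when each $v_l$ fixes both endpoints of $J_l$. By Lemma 1(a) and continuity, this holds for every solution of $\Sigma_n$. Whenever it holds, $[v_l,f_{l,\epsilon}]$ lies in $F_{J_l}$, so the factors of $E_0$ have disjoint supports. Hence, in $F$ and with $Y=c^n$,
$$\Sigma_n\iff E_0=Q_1=\dots=Q_{4m}=1.$$

Now define $E_i=Q_iE_{i-1}^2$ for $1\le i\le4m$. If $E_i=1$, the value of $Q_i$ is a square, so it is trivial by Lemma 1(c). Then $E_{i-1}=1$, because $F$ is torsion-free. Thus
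$$E_i=1\iff Q_i=E_{i-1}=1.$$
The word $E=E_{4m}$ is as required. ∎

### Proof of Theorem A

Take $A,B$ recursively inseparable. Express the coefficients of $\Sigma_n$ as words in $x_0,x_1$, and write the system as $\Sigma_n(X;x_0,x_1)$. Let $\mathcal R(x_0,x_1)$ be a finite system of defining relations for $F$.

Put $a=x_0x_1^{-1}$. Then $F=\langle a,x_1\rangle$ and $\varphi(F)\le F'$. So there are words $\omega_0,\omega_1$ in the derived subgroup of the free group of rank two with $\omega_i(a,x_1)=\varphi(x_i)$. For variables $\xi,\eta$, abbreviate $Y_i=\omega_i(\xi,\xi^\eta)$. Let $\theta_n$ be the quasi-identity

$$\forall\xi\,\forall\eta\ \Big(\mathcal R(Y_0,Y_1)\ \wedge\ \Sigma_n(\eta^2\xi\eta^{-2};Y_0,Y_1)\ \longrightarrow\ [Y_0,Y_1]=1\Big).$$

It suffices to prove that $\theta_n$ holds in all groups for $n\in B$ and fails in $F$ for $n\in A$.

Suppose $\theta_n$ fails in some group. The corresponding values of $Y_0,Y_1$ generate a nonabelian quotient of $F$, so $x_i\mapsto Y_i$ is an embedding. Then $\Sigma_n$ has a solution in an overgroup of $F$, and $n\notin B$.

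Now let $n\in A$, and let $X\in F_L$ solve $\Sigma_n$. We work in the group $F^*\cong F$ of dyadic maps of $[-1,2)$ onto itself. It contains $F$ as the subgroup supported in $[0,1)$. Choose $\eta\in F^*$ with
$$s\eta=\begin{cases}(s+1)/2,&0\le s\le1/2,\\ s+1/4,&1/2\le s\le5/4.\end{cases}$$
The map $a$ equals $2s$ on $[0,1/4]$, equals $s/2+3/8$ on $[1/4,3/4]$, and is the identity elsewhere. So $a^\eta$ has support $(1/2,1)$. On $[1/2,5/8]$, $[5/8,3/4]$ and $[3/4,1]$ it equals $2s-1/2$, $s+1/8$ and $(s+1)/2$ respectively. That is, $a^\eta=x_1$.

Put $Z=X^{\eta^2}$ and $\xi=aZ$, so that $\xi^\eta=x_1Z^\eta$. The elements $Z$ and $Z^\eta$ are supported in $[1,5/4)$ and $[5/4,3/2)$. They commute with each other and with $F$. Therefore
$$Y_i=\omega_i(a,x_1)\,\omega_i(Z,Z^\eta)=\varphi(x_i).$$
In particular $\mathcal R(Y_0,Y_1)$ holds and $[Y_0,Y_1]\ne1$.

Since $L\subseteq K$, we have $\varphi(X)=X$. Applying $\varphi$ to $\Sigma_n(X;x_0,x_1)$ gives $\Sigma_n(X;Y_0,Y_1)$.

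Finally, $\eta^2\xi\eta^{-2}=a^{\eta^{-2}}X$. Since $(3/4)\eta^{-2}=0$, the factor $a^{\eta^{-2}}$ is supported in $[-1,0)$ and centralizes $F$. Multiplying $X$ by this factor therefore changes none of the commutators in $\Sigma_n(X;Y_0,Y_1)$. Hence $\theta_n$ fails in $F^*\cong F$. ∎

### Proof of Theorem D

Again take $A,B$ recursively inseparable. Let $M=F_{[0,1/2)}\times F_{[3/4,1)}$. This subgroup is finitely generated, meets $G'$ nontrivially, and maps onto $G/G'$. Choose $d\in F$ with $Ld\cap L=\varnothing$.

Let $\bar G$ be a second copy of $G$. Define $\Gamma_n$ by imposing the relations $\Sigma_n(d^{-1}\bar d)$, with coefficients in the first copy, on the double $G*_M\bar G$. A finite presentation of $\Gamma_n$ is computable from $n$.

Let $n\in A$, and take $X\in F_L$ from Proposition 4(i). Since $X$ centralizes $M$, the rules $g\mapsto g$ and $\bar g\mapsto g^X$ define a retraction of the double onto $G$. It sends $d^{-1}\bar d$ to $(X^{-1})^dX$. This element agrees with $X$ on $L$, so it solves $\Sigma_n$. Hence $\Gamma_n$ retracts onto $G$.

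Let $n\in B$. By Proposition 4(iii), the map $G\to\Gamma_n$ is not injective, so it kills $G'$. Since $M\cap G'\ne1$, the map $\bar G\to\Gamma_n$ is not injective either, and it kills $\bar G'$. Both copies now have the same abelian image as $M$, so $\Gamma_n$ is abelian. The added relators are commutators. Thus $\Gamma_n$ is the abelianization of the double, which is $G/G'$.

The first assertion follows from inseparability. For the second, take $G=T$. Then $\Gamma_n$ maps onto $T$ for $n\in A$ and is trivial for $n\in B$. ∎

## 6. Proof of Theorem C

Diophantine sets are r.e. because the word problem is solvable. For the converse, let $H=F$ if $G$ is $F$ or $T$, and let $H=V$ if $G=V$. The image of $H_K$ under $h\mapsto\hat h$ is a group $N=G_{[\alpha,\beta)}$, where $[\alpha,\beta)$ is an inner interval. The element $c=\hat\tau$ is a copy of $x_0$ on this interval.

**Step 1: every r.e. set $S\subseteq N^d$ is Diophantine in $G$.**

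The set $\langle c\rangle$ is Diophantine by Lemma 1(b). For dyadic $p\in(\alpha,\beta)$, Lemma 1(c) shows that $P_p(c^{-n})=1$ exactly when $n\ge0$. So $\{c^n:n\ge0\}$ is Diophantine.

The empty set is defined by the equation $x_0=1$, so assume $S\ne\varnothing$. Fix a finite symmetric generating set of $H_K$. There is a computable sequence of $d$-tuples of words in these generators whose values $\mathbf s(n)$ satisfy $S=\{\widehat{\mathbf s(n)}:n\ge0\}$.

Build a machine with counters and $d$ further cells. Given $n$ in the first counter and $\mathbf h\in H_K^d$ in the further cells, it multiplies the $l$th further cell by $s_l(n)^{-1}$ for each $l$, clears its counters, and stops. To do this, it first computes from $n$ an integer whose digits, in a fixed base, list the required pairs (cell, generator). It then reads the digits by repeated division and performs the corresponding multiplications.

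Let $W$ be its word map and $\mathbf u(n,\mathbf h)$ its initial record. By Lemma 2, this record is mortal exactly when $\mathbf h=\mathbf s(n)$. By Lemma 3,
$$\hat{\mathbf h}\in S\iff \Omega_W(\mathbf u(n,\mathbf h))\text{ is solvable in }G\text{ for some }n\ge0.$$
The system depends on $n$ and $\mathbf h$ only through the occurrences of $c^n,\hat h_1,\dots,\hat h_d$ in (4). Treat these as variables, restricted to the Diophantine sets $\{c^n:n\ge0\}$ and $N$. This gives a Diophantine definition of $S$.

**Step 2: coding all of $G$ by tuples from $N$.**

Call $D\subseteq G$ *coded* if there is a surjection from a subset of some $N^m$ onto $D$ whose graph is Diophantine in $G$. The sets $N$ and $\langle c\rangle$ are coded. If $D_1,\dots,D_r$ are coded and $w$ is a word with coefficients, then $\{w(g_1,\dots,g_r):g_i\in D_i\}$ is coded. We show that $G$ is coded.

Put $a=a_\beta$ and $b=b_\alpha$. We first check that $\langle a\rangle$ and $\langle b\rangle$ are coded. If $G$ is $T$ or $V$, then $a$ and $b$ are conjugate to $c$ in $T$, because a dyadic map between proper subintervals of $[0,1)$ extends to an element of $T$. This settles those cases.

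Suppose $G=F$. Both $a$ and $c$ fix $\beta$ and have left slope $1/2$ there. So $n=m$ if and only if $a^nc^{-m}$ is trivial on a left neighbourhood of $\beta$. By Lemma 1(a), this means that it centralizes $N^y=F_{[\alpha y,\beta)}$ for some $y\in\langle a\rangle$. Hence $\{(c^n,a^n):n\in\mathbb Z\}$ is Diophantine. The same argument at $\alpha$ applies to $b$.

It follows that
$$C=\{a^ib^j\,h^{a^{-n}b^m}: i,j,n,m\in\mathbb Z,\ h\in N\}$$
is coded. For $n,m\ge0$ we have $N^{a^{-n}b^m}=G_{[\alpha a^{-n},\,\beta b^m)}$, and these intervals exhaust $(0,1)$. So $C$ contains every element of $G$ that is trivial near $0$ and $1$. It also contains $F$, because the elements $a^ib^j$ realize all pairs of slopes at $0$ and $1$. For $G=F$ we are done.

Now let $G$ be $T$ or $V$, and let $\rho$ be rotation by $1/2$. The group $F^\rho$ is the stabilizer of $1/2$ in $T$, and it is transitive on the other dyadic points of the circle. Given $g\in T$, choose $f\in F$ with $0gf\ne1/2$, and then $f'\in F^\rho$ with $0f'=0gf$. Then $gff'^{-1}\in F$. Hence $T=FF^\rho F$ lies in the coded set $C_1=CC^\rho C$. For $G=T$ we are done.

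Finally let $G=V$ and $g\in V$. Choose an inner interval $J$ on which $g$ is affine and whose image is inner. Some $f\in F$ agrees with $g$ on $J$. Conjugating $gf^{-1}$ by the rotation taking the midpoint of $J$ to $0$ gives an element trivial near $0$ and $1$. Thus $V=TCT=C_1CC_1$ is coded.

**Step 3: conclusion.**

Let $\kappa$ be a surjection from a subset of $N^m$ onto $G$ with Diophantine graph. This graph is r.e. So if $S\subseteq G^d$ is r.e., its preimage in $N^{md}$ under $\kappa\times\dots\times\kappa$ is r.e. The preimage is Diophantine by Step 1, and therefore so is its image $S$. ∎

**Corollary 5.** *Let $G\in\{F,T,V\}$. Every finitely generated subgroup of $G$ is Diophantine. The group $G$ is bi-interpretable with $\mathbb Z$ with parameters. In particular, $V$ is a prime model of its theory, and a single first-order sentence characterizes it among finitely generated groups.*

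*Proof.* Finitely generated subgroups are r.e., which gives the first statement.

Take a computable bijection $e\colon\mathbb N\to G$. It interprets $G$ in arithmetic. By Theorem C, the set $\{x_0^n:n\ge0\}$ and the graphs of addition and multiplication of exponents are Diophantine. This interprets arithmetic in $G$. The composite $x_0^n\mapsto e(n)$ has r.e. graph, so it is Diophantine in $G$. The other composite $n\mapsto e^{-1}(x_0^n)$ is computable, so it is definable in arithmetic. Thus $G$ is bi-interpretable with $(\mathbb N,+,\cdot)$, and hence with $\mathbb Z$.

The last statement follows from Khélif's theorem [K]: a finitely generated structure of finite signature that is bi-interpretable with $\mathbb Z$ is prime and quasi-finitely axiomatizable. ∎

For $F$ and $T$, the bi-interpretability is Lasserre's theorem. What is new in those two cases is that the formulas used in the group can be taken to be Diophantine.

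Our arguments do not settle the single equation problem in $T$ or $V$, or the problem for quadratic equations in $F$ [EL, Question 4.4].
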